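# Universal (D)QBF Proof Checking via First-Order RAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest proof systems proposed for certifying Quantified Boolean Formulas (QBF) and Dependency QBF (DQBF) are IndExtQURes and the p-equivalent checking format DQRAT+$\mathcal D^{\forall\mathrm{pure}}$. Their reach has been established one technique at a time.

In this paper we study FO-DRAT, which applies the three rules of DRAT to first-order clauses. It has no quantifier prefix, no dependency scheme and no axioms. We prove that it p-simulates every refutation system for SAT, QBF or DQBF whose soundness is provable in elementary arithmetic. This covers the two systems above, the sequent calculus G and every finite iterate of implicit Extended Frege. Up to p-simulation, these provably sound systems are exactly those captured by a constant number of RAT steps beyond blocked clause addition.

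We then prove, without any complexity assumption, that on DQBF the format is exponentially stronger than each of them. In particular, it is exponentially stronger than DQRAT+$\mathcal D^{\forall\mathrm{pure}}$.

**Keywords:** DQBF, QBF, Proof Systems, RAT, First-Order Logic, Elementary Arithmetic

## 1 Introduction

A certification format should have a small checker, and every reasonable solving technique should translate into it. For DQBF the best candidate so far is the format DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ of Chew and Peitl [5]. We show that lifting DRAT to first-order clauses, instead of to dependency prefixes, gives a format that has fewer rules and is exponentially stronger. We also give a general condition under which it p-simulates another format.

### 1.1 Background

In propositional logic, DRAT is p-equivalent to extended resolution [10]. Its quantified versions QRAT [9] and DQRAT [3] add side conditions on the prefix and on resolution paths. Chew and Peitl introduced independent extension and showed that the resulting system IndExtQURes p-simulates QRAT, DQRAT and G [4]. They then found a dependency scheme, $\mathcal D^{\forall\mathrm{pure}}$, that makes DQRAT p-equivalent to IndExtQURes [5].

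Two questions remain. Each of these simulations needed its own argument, and the next technique might need a new rule. Is there a small format with a general guarantee? And is independent extension the limit of what a simple clausal rule can do?

We answer both. Call a proof system *elementary* if its soundness is provable in elementary arithmetic, EA. This is a mild condition. The soundness proof may use induction on assignments, on tables of Skolem functions, on sets of such tables, and so on for any fixed number of levels. Our results are as follows.

1. FO-DRAT p-simulates every elementary proof system (Theorem 13).
2. For every elementary system there are polynomial-time constructible false DQBFs that have polynomial-size FO-DRAT refutations and require exponential size in that system (Theorem 16).
3. A system is p-simulated by an elementary one if and only if FO-DRAT p-simulates it with a constant number of RAT steps that are not blocked (Corollary 15).

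The central observation is that first-order RAT can introduce a universal quantifier. Suppose the only negative occurrence of $J$ is in $\neg J(y)\vee A(y,x)$. Then RAT lets us add a clause with a positive $J(t)$ once we can prove $A(t,x)$ for arbitrary $x$. This gives an induction rule. We combine it with recursive definitions, obtained from blocked clauses, to recover the strength of EA without ever introducing a Skolem function.

### 1.2 Related Work

Kiesl, Suda, Seidl, Tompits and Biere lifted blocked clauses to first-order logic [12], and Kiesl and Suda lifted RAT [11]. Both papers concern clause elimination. Our rule is a restricted form of first-order RAT, used for clause addition, and its soundness rests on their flipping argument. The translation of (D)QBF into first-order clauses is standard [2, 21].

Deriving simulations from provable soundness goes back to Cook [6]; see Pudlák's survey [20]. With full first-order logic and arithmetic axioms, simulations like ours can be expected from the work of Wilkie and Paris [23]. What is new is that one clausal redundancy rule supplies both the quantifiers and the arithmetic. Our treatment of exponentiation adapts Solovay's shortening of cuts (see [8]) and the speed-up examples of Statman [22] and Orevkov [17]. The model construction in Section 4.4 is a form of Herbrand saturation [1].

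Messner showed that coNE-hard sets have no optimal proof system [16], so every DQBF system can be strengthened by adding suitable formulas as axioms. Our hard formulas are self-referential, as in his argument and in the finite incompleteness theorem of Friedman and Pudlák [19]. We claim no novelty for that diagonalisation. The content of the separation is that a fixed, natural system refutes these formulas quickly.

## 2 Preliminaries

### 2.1 First-Order Clauses

We work in first-order logic without equality. A clause is a finite set of literals, with its variables universally quantified. A clause set is always finite. Propositional notions apply by treating distinct atoms as distinct propositional variables. The *clauses of* a quantifier-free formula $\varphi$ are those of a fixed equivalent CNF over the same atoms.

A *hint* for a clause $C$ in a clause set $F$ is a finite set $H$ of instances of clauses of $F$ such that unit propagation on $H\wedge\neg C$ reaches a conflict. Tautologies have the empty hint.

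### 2.2 Dependency Quantified Boolean Formulas

A DQBF $\Phi$ has universal variables $u_1,\dots,u_m$, existential variables $x$ with dependency sets $D_x\subseteq\{u_1,\dots,u_m\}$, and a CNF matrix. A *model* is a family of functions $f_x:\{0,1\}^{D_x}\to\{0,1\}$ satisfying the matrix under every universal assignment. The DQBF is false if it has no model. QBFs and CNFs are special cases.

The clause set $\mathrm{fo}(\Phi)$ uses constants $\mathsf{tt},\mathsf{ff}$, a unary predicate $B$, and a predicate $x$ of arity $|D_x|$ for each existential variable. It consists of $B(\mathsf{tt})$, $\neg B(\mathsf{ff})$ and the clauses of the matrix. In the latter, each universal $u$ is replaced by $B(u)$ and each existential $x$ by $x(D_x)$.

### 2.3 Elementary Proof Systems

EA, also written $I\Delta_0+\exp$, has the basic axioms for $0$, successor and $\le$, the recursion equations for $+$, $\times$ and $2^x$, and induction for bounded formulas [8]. We also use EA with extra predicates, which may occur in the induction formulas. It proves that every bounded set defined by a bounded formula is coded by a number.

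**Definition 1.** A *proof system* is a polynomial-time algorithm $P$ that accepts a pair $(\Phi,\pi)$ only if the DQBF $\Phi$ is false. It is *elementary* if EA proves: whenever $P$ accepts $(\Phi,\pi)$, no table $f$ is a model of $\Phi$. A system $Q$ *p-simulates* $P$ if a polynomial-time algorithm turns each pair $(\Phi,\pi)$ accepted by $P$ into a pair $(\Phi,\pi')$ accepted by $Q$.

We do not require completeness, so QBF and propositional systems are included.

**Lemma 2.** *IndExtQURes, G [14], and every finite iterate of implicit Extended Frege [13] are elementary.*

*Proof.* Consider an IndExtQURes refutation of size $S$ and a model of the input. By induction on $i$, the model extends to one that satisfies the first $i$ lines. Resolution and universal reduction need no change, and a new existential prefix variable gets a constant table. An independent extension variable gets the table of its defining function, with the conditioning variables fixed. All tables fit in $2^{O(S)}$ bits, so the induction is bounded.

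For G, EA can tabulate the truth values of all formulas in a proof under all assignments, and prove by induction that each sequent is valid. The same works for Extended Frege.

An implicit $P$-proof consists of a circuit describing an exponentially long accepting computation of $P$, together with a $P$-proof that the description is correct. EA can write out that computation. Hence the implicit version of an elementary system is elementary. ∎

## 3 A First-Order RAT System

### 3.1 Definition of FO-DRAT

**Definition 3.** An FO-DRAT refutation of $\Phi$ starts from $\mathrm{fo}(\Phi)$ and derives the empty clause by the rules in Figure 1. A RAT step is *blocked* if all its resolvents are tautologies, and *proper* otherwise. FO-DRAT$_r$ allows at most $r$ proper steps.

> Let $F$ be the current clause set. Added clauses may contain new predicate and function symbols.
>
> **(ATA)** Add a clause that has a hint in $F$.
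>
> **(Del)** Delete a clause.
>
> **(RAT on $L$)** Add $C\vee L$, provided that each $D\in F$, with its variables renamed apart, has at most one literal $L'$ that unifies with $\bar L$. If there is such a literal, with most general unifier $\sigma$, we call $D$ a *partner*, and the resolvent $(C\cup(D\setminus\{L'\}))\sigma$ must have a hint in $F$.

**Figure 1.** Proof rules of FO-DRAT.

A refutation records its unifiers, hints and substitutions, with all terms written out. It can therefore be checked in polynomial time. Instantiation, weakening and resolution are special cases of ATA.

**Example 4.** Suppose $F$ contains $A(0,x)$ and $\neg A(y,f(x))\vee\neg A(y,g(x))\vee A(sy,x)$, where $s$ is a unary function symbol. For a new predicate $J$ we can add $\neg J(y)\vee A(y,x)$ by RAT on $\neg J(y)$, since there is no partner. We can then add $J(0)$, whose only resolvent is $A(0,x)$.

Finally we can add $\neg J(y)\vee J(sy)$ by RAT on $J(sy)$. Its resolvent is $\neg J(y)\vee A(sy,x)$. From $J(y)$ we propagate $A(y,f(x))$ and $A(y,g(x))$, and then $A(sy,x)$. In effect $J(y)$ stands for $\forall x\,A(y,x)$.

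### 3.2 Soundness

**Lemma 5.** *FO-DRAT is sound and complete for DQBF. Each FO-DRAT$_r$ is elementary, and so is the fragment of FO-DRAT whose only function symbols are constants.*

*Proof.* If $\Phi$ is false, the instances of $\mathrm{fo}(\Phi)$ over $\mathsf{tt},\mathsf{ff}$ are unsatisfiable and have a resolution refutation. This gives completeness.

For soundness take a refutation of size $S$. Working backwards, we construct an unsatisfiable set $I$ of ground instances of each intermediate clause set. Spare variables are replaced by $\mathsf{ff}$. For Del we keep $I$. For ATA we replace each instance of the added clause by the corresponding instance of its hint. This multiplies the size by $S^{O(1)}$.

Consider a RAT step adding $C\vee L$. Suppose $I$ contains $p$ instances of this clause, and let $G_0$ be the rest of $I$. Obtain $G_{j+1}$ from $G_j$ as follows. Whenever $(C\vee L)\lambda$ is one of the $p$ instances and $D\mu\in G_j$ contains $\bar L\lambda$, add the corresponding instance of the hint for the partner $D$.

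Suppose an assignment satisfies $G_{j+1}$ and falsifies one of the $p$ instances, $(C\vee L)\lambda$. Flip $L\lambda$ to true. We claim the new assignment satisfies $G_j$. Let $D\mu\in G_j$ contain $\bar L\lambda$. The old assignment satisfies the ground resolvent and falsifies $C\lambda$, so it satisfies a literal of $(D\setminus\{L'\})\mu$. That literal is not $\bar L\lambda$, because only $L'$ unifies with $\bar L$. It therefore stays true.

All flips have the same predicate and polarity, so no instance is repaired twice. At most $p$ flips would turn a model of $G_p$ into a model of $I$. Hence $G_p$ is unsatisfiable, and we use it as the next set. Each round multiplies the number of clauses by at most $pS^{O(1)}$ and the size of terms by at most $S^{O(1)}$. So $G_p$ has size $2^{(|I|+S)^{O(1)}}$. A blocked step needs no hints, and then $G_p=G_0$.

We end with an unsatisfiable set of instances of $\mathrm{fo}(\Phi)$. A model of $\Phi$ would satisfy it, by reading $\mathsf{tt}$ as $1$ and every other term as $0$. So $\Phi$ is false.

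With $r$ proper steps, all the sets are bounded by a tower of exponentials in $S$ of height $O(r+1)$. If the only function symbols are constants, they are bounded by $2^{S^{O(1)}}$ whatever the number of steps. In both cases the argument is a bounded induction in EA. ∎

## 4 Recursion, Induction and Exponentiation

In this section we build an auxiliary quantifier-free calculus IE. We show that FO-DRAT can carry out its derivations, and that it is as strong as EA for our purposes.

### 4.1 Recursive Definitions

**Definition 6.** A *definition* of a new predicate $R$ consists of finitely many equivalences $R(\vec p_i)\leftrightarrow\varphi_i$ and at most one equivalence
$$R(\vec p)\leftrightarrow\varphi\wedge\bigl(R(\vec q_1)\vee R(\vec q_2)\bigr).$$
The formulas $\varphi,\varphi_i$ are quantifier-free and do not contain $R$. Every variable on a right-hand side occurs on the corresponding left-hand side. The tuples $\vec p,\vec p_i$ are pairwise non-unifiable after renaming apart. We allow $\vec q_1=\vec q_2$.

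**Lemma 7.** *If $R$ does not occur in $F$, the clauses of a definition of $R$ can be added to $F$ without proper RAT steps. This takes polynomial time when each of $\varphi,\varphi_i$ has a bounded number of atoms.*

*Proof.* Let $C$ and $C'$ range over the clauses of $\varphi$ and $\neg\varphi$, and similarly $C_i,C_i'$ for $\varphi_i$. Every $C\vee C'$ and every $C_i\vee C_i'$ is a tautology. Let $Z$ be another new predicate.

1. Add $R(\vec p_i)\vee C_i'$ on $R(\vec p_i)$, and $Z(\vec p,\vec q_j)\vee C'$ on $Z(\vec p,\vec q_j)$ for $j=1,2$. There are no partners.
2. Add $\neg Z(\vec x,\vec y)\vee\neg R(\vec y)\vee R(\vec x)$ on $R(\vec x)$. Again there are no partners.
3. Derive $C'\vee\neg R(\vec q_j)\vee R(\vec p)$ by ATA, and delete the clause of step 2.
4. Add $\neg R(\vec p_i)\vee C_i$ and $\neg R(\vec p)\vee C$, each on its first literal. A partner must have the same tuple, so each resolvent contains some $C_i\vee C_i'$ or $C\vee C'$.
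5. Add $\neg R(\vec p)\vee R(\vec q_1)\vee R(\vec q_2)$ on $\neg R(\vec p)$. The partners come from step 3, and each resolvent contains both $R(\vec q_j)$ and $\neg R(\vec q_j)$.

If there is no recursive equivalence, we omit everything involving $\vec p$ or $Z$. ∎

We use a constant $0$, a unary symbol $s$, a constant $\mathsf{nil}$ and a binary symbol $::$, which associates to the right. Write $\underline N$ for the numeral $s^N0$. Figure 2 lists the definitions we need.

> **Order.** $\;0\le y$; $\;\neg(sx\le0)$; $\;sx\le sy\leftrightarrow x\le y$.
> We write $x\approx y$ for $x\le y\wedge y\le x$.
>
> **Addition.** $\;\mathrm{Add}(x,0,z)\leftrightarrow x\approx z$; $\;\neg\mathrm{Add}(x,sy,0)$; $\;\mathrm{Add}(x,sy,sz)\leftrightarrow\mathrm{Add}(x,y,z)$.
>
> **Products.** $\;\neg\mathrm{Prod}(sw,x,y,h,z)$; $\;\mathrm{Prod}(0,x,0,h,z)\leftrightarrow z\le0$; $\;\neg\mathrm{Prod}(0,x,sy,0,z)$; $\;\neg\mathrm{Prod}(0,x,sy,sh,0)$;
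> $$\mathrm{Prod}(0,x,sy,sh,sz)\leftrightarrow\mathrm{Prod}(0,x,sy,h,z)\vee\mathrm{Prod}(h,x,y,x,z).$$
>
> **Sums of powers.** $\;\neg\mathrm{Sum}(sw,l,z)$; $\;\mathrm{Sum}(0,\mathsf{nil},z)\leftrightarrow z\le0$; $\;\neg\mathrm{Sum}(0,0::l,z)$; $\;\neg\mathrm{Sum}(0,sy::l,0)$;
> $$\mathrm{Sum}(0,sy::l,sz)\leftrightarrow\mathrm{Sum}(y,l,z)\vee\mathrm{Sum}(0,y::y::l,sz).$$
>
> **Bounded quantifiers.** For each quantifier-free $\varphi(\vec x,v)$:
> $$\mathrm{All}_\varphi(\vec x,0)\leftrightarrow\varphi(\vec x,0);\qquad \mathrm{All}_\varphi(\vec x,sy)\leftrightarrow\varphi(\vec x,sy)\wedge\mathrm{All}_\varphi(\vec x,y).$$

**Figure 2.** The arithmetic definitions.

The first argument of Prod and Sum kills a branch unless it is zero. This fits a case distinction into a single recursive equivalence. We abbreviate
$$y\triangleright l:=sy::l,\qquad \mathrm{Val}(l,z):=\mathrm{Sum}(0,l,z),\qquad \mathrm{Exp}(y,z):=\mathrm{Val}(y\triangleright\mathsf{nil},z),$$
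$$\mathrm{Mul}(x,y,z):=(x\approx0\wedge z\approx0)\vee(x\not\approx0\wedge\mathrm{Prod}(0,x,y,x,z)).$$
The intended value of $y_1\triangleright\dots\triangleright y_k\triangleright\mathsf{nil}$ is $2^{y_1}+\dots+2^{y_k}$.

### 4.2 The Calculus IE

IE has two sorts. *Number terms* are built by $s$ from number variables, $0$ and a distinguished constant $c$. *List terms* are list variables, $\mathsf{nil}$, and terms $t::l$ with $t$ a number term and $l$ a list term. The sorts are only bookkeeping; FO-DRAT does not see them.

The predicates are finitely many *input predicates* on numbers, a binary predicate Id on numbers, and one predicate for each $c$-free, sort-respecting definition in terms of earlier predicates. A predicate is *Id-free* if it is not Id and its definition does not involve Id, even indirectly.

**Definition 8.** A derivation in IE from a formula $\theta$ is a sequence of quantifier-free formulas obtained as in Figure 3.

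> **Axioms.** The formula $\theta$; all defining equivalences; $\mathrm{Id}(x,x)$; $\mathrm{Id}(x,y)\to\mathrm{Id}(sx,sy)$; and $\mathrm{Id}(x,y)\to(A\leftrightarrow A[y/x])$ for every Id-free atom $A$.
>
> **(Sub)** Substitute terms of the correct sort for variables.
>
> **(Prop)** Infer a propositional consequence of earlier lines.
>
> **(Ind)** From $\varphi(0,\vec x)$ and $\bigwedge_{i=1}^k\varphi(y,\vec t_i)\to\varphi(sy,\vec x)$ infer $\varphi(y,\vec x)$. Here $k\ge0$, and the variables of the $\vec t_i$ are among $y,\vec x$.
>
> **(Pow)** From $\mathrm{Exp}(t,z)\to\varphi$ infer $\varphi$, if the variable $z$ occurs in neither $t$ nor $\varphi$.

**Figure 3.** Proof rules of IE.

With $k=0$, Ind is a case distinction between zero and successors. The definition of Sum, with one such case distinction on $z$, gives
$$\mathrm{Val}(\mathsf{nil},0),\qquad \mathrm{Val}(0\triangleright l,sz)\leftrightarrow\mathrm{Val}(l,z),\qquad \mathrm{Val}(sy\triangleright l,z)\leftrightarrow\mathrm{Val}(y\triangleright y\triangleright l,z).\tag{1}$$

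A *bounded formula* may use quantifiers $\forall v\le t$ and $\exists v\le t$ over numbers. Its *translation* replaces $\forall v\le t\,\varphi$ by $\mathrm{All}_\varphi(\vec x,t)$, from the inside out, and treats $\exists$ as $\neg\forall\neg$. We treat $c$ as a variable while translating.

### 4.3 Carrying Out IE in FO-DRAT

**Lemma 9.** *Let $\Delta$ be an IE derivation of $\bot$ from an Id-free formula $\theta$. There is a constant $r$ with the following property. Suppose $F$ contains the clauses of $\theta[\underline N/c]$ and of the Id-free definitions needed by $\Delta$ and (1), and mentions only predicates that are Id-free or lie outside IE. Then the empty clause can be derived from $F$ with at most $r$ proper RAT steps, in time polynomial in $N$ and $|F|$.*

*Proof.* We may assume that $\Delta$ begins by deriving (1). Replace $c$ by $\underline N$ throughout. Each line now has a bounded number of atoms, each of size $O(N)$.

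**Identity.** Add $\mathrm{Id}(x,x)$, which has no partner. Then add the required clauses of $\mathrm{Id}(x,y)\to(A\leftrightarrow A[y/x])$, by RAT on $\neg\mathrm{Id}(x,y)$. The only partner is $\mathrm{Id}(x,x)$. Unification identifies $x$ with $y$, so the resolvents are tautologies.

Last, add $\neg\mathrm{Id}(x,y)\vee\mathrm{Id}(sx,sy)$ on the same literal. Its resolvent $\mathrm{Id}(sx,sx)$ is an instance of the partner. The remaining definitions are now added by Lemma 7.

**Cuts.** Call a unary predicate $K$ a *cut* if $K(0)$ and $\neg K(y)\vee K(sy)$ are present. For a clause $C$ of IE, let $C^K$ be $C$ together with a literal $\neg K(x)$ for each number variable $x$ of $C$. For a number term $t$, unit propagation derives $K(t)$ from $K$ of its variable, or from $K(0)$ if $t$ is ground.

We maintain a current cut $K$, and the clauses $C^K$ for all clauses $C$ of the lines processed so far. The first cut is a new predicate $K$ for which we add the unit clause $K(x)$. The axioms are then immediate, and Sub is an ATA step.

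For Prop, consider one clause of the conclusion. Substitute $0$ for the number variables of the premises that do not occur in it. The clause still follows propositionally, so we derive it by boundedly many resolution steps, carrying its $\neg K$ literals along.

**Induction.** Define $A(y,\vec x)\leftrightarrow\varphi(y,\vec x)$ for a new predicate $A$, and derive
$$A(0,\vec x)^K\qquad\text{and}\qquad\Bigl(\bigvee_i\neg A(y,\vec t_i)\vee A(sy,\vec x)\Bigr)^K.\tag{2}$$
Write $\neg K(\vec x)$ for the disjunction of the literals $\neg K(x)$ over the number variables in $\vec x$. For a new predicate $J$, add the following on $\neg J(y)$, without partners:
$$\neg J(y)\vee K(y),\qquad \neg J(y)\vee\neg K(\vec x)\vee A(y,\vec x).\tag{3}$$

Next add $J(0)$. Its resolvents are $K(0)$ and the first clause of (2). Then add $\neg J(y)\vee J(sy)$ on $J(sy)$. The partners are the two clauses (3), and the resolvents are
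$$\neg J(y)\vee K(sy),\qquad \neg J(y)\vee\neg K(\vec x)\vee A(sy,\vec x).$$
Negating either one gives $J(y)$, and hence $K(y)$. For the first, $K(sy)$ is then a conflict. For the second, we propagate $K(t)$ for the number terms $t$ in the $\vec t_i$, and then each $A(y,\vec t_i)$ by (3). This conflicts with (2).

So $J$ is a cut. By (3) we can derive $C^J$ from any $C^K$, and also $A(y,\vec x)^J$. We derive the clauses of $\varphi$ from the latter, and make $J$ the current cut.

**Exponentiation.** Take new predicates Next and Good. The idea is that $\mathrm{Good}(l)$ says that $l$ has a value in $K$. Add, on $\neg\mathrm{Next}(l,l')$ and without partners,
$$\neg\mathrm{Next}(l,l')\vee\neg K(z)\vee\neg\mathrm{Val}(l,z)\vee\mathrm{Val}(l',z)\vee\mathrm{Val}(l',sz).\tag{4}$$
Then add, on their Next literals,
$$\mathrm{Next}(l,0\triangleright l),\qquad\neg K(y)\vee\mathrm{Next}(y\triangleright y\triangleright l,\;sy\triangleright l).$$
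The only partner is (4). Both resolvents follow by unit propagation from the clauses $C^K$ for (1).

Now add, on $\mathrm{Good}(l)$ and without partners,
$$\neg K(z)\vee\neg\mathrm{Val}(l,z)\vee\mathrm{Good}(l).\tag{5}$$
For each clause $C$ of the conclusion $\varphi$, add $(\neg\mathrm{Good}(t\triangleright\mathsf{nil})\vee C)^K$ on its first literal. The only partner is (5). The resolvent is $(\neg\mathrm{Exp}(t,z)\vee C)^K$, which we can derive beforehand from the premise of Pow.

Finally add, on $\neg\mathrm{Good}(l)$,
$$\neg\mathrm{Good}(l)\vee\neg\mathrm{Next}(l,l')\vee\mathrm{Good}(l').$$
Again the only partner is (5). Negating the resolvent gives $K(z)$, $\mathrm{Val}(l,z)$, $\mathrm{Next}(l,l')$ and $\neg\mathrm{Good}(l')$. We propagate $K(sz)$, and then $\neg\mathrm{Val}(l',z)$ and $\neg\mathrm{Val}(l',sz)$ by (5). This conflicts with (4).

Relative to $K$, we can now derive
$$\mathrm{Good}(\mathsf{nil}),\qquad\mathrm{Good}(l)\to\mathrm{Good}(0\triangleright l),\qquad\mathrm{Good}(y\triangleright y\triangleright l)\to\mathrm{Good}(sy\triangleright l).$$
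Apply the construction for Ind to the formula $\mathrm{Good}(l)\to\mathrm{Good}(y\triangleright l)$. The induction step uses the hypothesis for the two lists $l$ and $y\triangleright l$. Taking $l=\mathsf{nil}$ and $y=t$ gives $\mathrm{Good}(t\triangleright\mathsf{nil})$, and hence $\varphi$, relative to the new cut.

The last line gives $\bot^K$, which is the empty clause. The number of proper steps depends only on $\Delta$, and all hints have polynomial size. ∎

### 4.4 The Strength of IE

**Lemma 10.** *Let $\theta$ be the translation of an Id-free bounded formula without list variables. If IE does not derive $\bot$ from $\theta$, then the universal closure of that formula holds in some model of EA with the input predicates and the constant $c$. In this model $\le$, Add, Mul and Exp have their usual meanings.*

*Proof.* Let $T$ be the set of formulas derivable from $\theta$, read universally. By Herbrand's theorem, $T$ is satisfiable and contains all its quantifier-free consequences.

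**A term model.** Add countably many constants of each sort, and enumerate the quantifier-free formulas $\psi_i(\vec v)$ of the extended language. Start with $\delta_0=\top$. Choose constants $\vec d$ that do not occur in $\delta_i$ or $\psi_i$. Put $\delta_{i+1}=\delta_i\wedge\neg\psi_i(\vec d)$ if this is consistent with $T$, and $\delta_{i+1}=\delta_i$ otherwise. Let $\mathfrak M$ be a Herbrand model of $T$ and all the $\delta_i$.

If $\psi_i$ holds universally in $\mathfrak M$, the second case must have occurred. So $\delta_i\to\psi_i$ belongs to $T$ once the added constants are renamed to variables. This has two consequences.

- Ind is valid in $\mathfrak M$, with parameters. If both premises hold universally, then $T$ proves that they follow from some $\delta_i$, and we apply Ind to $\delta_i\to\varphi$.
- Exp is total in $\mathfrak M$. Otherwise $T$ would contain some $\mathrm{Exp}(t,z)\to\neg\delta_i$, and Pow would give $\neg\delta_i$.

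From now on we argue in $\mathfrak M$.

**Double induction.** We use the classical reduction to ordinary induction (see [7]). Suppose $\varphi(0,y)$, $\varphi(x,0)$ and $\varphi(x,y)\to\varphi(sx,sy)$ hold universally. Let $U(x,z)$ be $\mathrm{All}_\varphi(x,z)$. Inductions on $z$ give
$$U(0,z),\qquad U(x,z)\to\varphi(x,z),\qquad U(x,z)\to U(sx,sz).$$
The last of these implies $U(x,z)\to U(sx,z)$. Induction on $x$ now gives $U(x,z)$, and so $\varphi(x,z)$.

**Order.** Induction gives $x\le x$. Double induction, with case distinctions for its base cases, gives
$$x\approx y\to\mathrm{Id}(x,y),\qquad x\le y\leftrightarrow\neg(sy\le x),\qquad x\le y\to x\le sy.$$
By the first, $\approx$ is a congruence for Id-free formulas, and we treat it as equality. The other two give $x\le y\vee y\le x$ and
$$x\le sy\leftrightarrow x\le y\vee x\approx sy.\tag{6}$$
Transitivity, $x\le y\wedge y\le z\to x\le z$, follows from (6) by induction on $z$. So the numbers form a discrete linear order with least element $0$ and successor $s$.

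**Bounded quantifiers.** Let $\varphi$ be Id-free. Induction on $y$, using (6), shows that $\mathrm{All}_\varphi(\vec x,y)$ and $v\le y$ imply $\varphi(\vec x,v)$. Conversely, suppose $\varphi(\vec x,v)$ holds for all $v\le b$. Then induction on $y$ proves $y\le b\to\mathrm{All}_\varphi(\vec x,y)$.

Thus each Id-free bounded formula is equivalent to its translation, and Ind holds for it, even when it has list variables. In particular every nonzero number is a successor. In the inductions below, a number variable with no stated bound is bounded by an arbitrary parameter.

**Addition.** The definition of Add gives the recursion equations for addition. The usual bounded inductions show that it is the graph of a partial function with a downward closed domain. This function is commutative, associative and monotone where defined.

**Exponentiation.** Fix a bound $b$. We prove the following for all $y$.

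*Induction hypothesis* (on $y$): for all lists $l$ and all $w\le b$,
$$\mathrm{Val}(y\triangleright l,w)\iff\exists z,v\le w\;\bigl(\mathrm{Exp}(y,z)\wedge\mathrm{Val}(l,v)\wedge v+z=w\bigr).$$

*Base case:* $\mathrm{Val}(0\triangleright l,w)$ holds exactly when $w$ is the successor of a value of $l$. In particular, $\mathrm{Exp}(0,z)$ holds exactly when $z=1$.

*Induction step:* By (1) and the hypothesis for the list $y\triangleright\mathsf{nil}$, we have for $e\le b$
$$\mathrm{Exp}(sy,e)\iff\exists z,z'\;\bigl(\mathrm{Exp}(y,z)\wedge\mathrm{Exp}(y,z')\wedge z'+z=e\bigr).\tag{7}$$
By (1) and the hypothesis for the lists $y\triangleright l$ and $l$, $\mathrm{Val}(sy\triangleright l,w)$ holds exactly when $w=(v+z')+z$ for some $v,z,z'$ with $\mathrm{Val}(l,v)$, $\mathrm{Exp}(y,z)$ and $\mathrm{Exp}(y,z')$. Associativity and (7) complete the step.

Since $b$ was arbitrary, (7) holds everywhere. By induction Exp is single-valued, and we already know that it is total. It therefore defines a function with $2^0=1$ and $2^{y+1}=2^y+2^y$. Bounded induction shows that this function is monotone and that $y<2^y$. As $2^y+2^y$ is always defined, addition is total.

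**Multiplication.** Let $x\ge1$. Induction on $h\ge1$ gives
$$\mathrm{Prod}(0,x,sy,h,z)\iff\exists v\;\bigl(\mathrm{Prod}(0,x,y,x,v)\wedge v+h=z\bigr).$$
Indeed, only the second disjunct of the recursion can hold when $h=1$, and only the first when $h>1$. Taking $h=x$ shows that Mul satisfies the recursion equations for multiplication, which are immediate for $x=0$. Bounded induction on $y$ then shows that $x\cdot y$ is unique, exists, and is at most $2^{x+y}$.

We now have total operations satisfying the basic axioms of EA. In any instance of bounded induction in the language of EA, one number bounds the values of all terms that occur. The instance is therefore equivalent to one for a bounded formula in $\le$, Add, Mul, Exp and the input predicates, which we have proved. So the numbers of $\mathfrak M$, modulo $\approx$, form the required model. ∎

## 5 P-Simulation of Elementary Proof Systems

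Fix an elementary proof system $P$. We describe its accepting computations by input predicates, and refute the description once and for all in IE. Only the connection to a particular DQBF will depend on the input.

A *record* on $\{0,\dots,n\}$ consists of the following relations:

- Cl, Un and Ex, listing the numbers of the clauses, universal variables and existential variables of a DQBF;
- $\mathrm{Pos}(i,v)$ and $\mathrm{Neg}(i,v)$, giving the literals of clause $i$, and $\mathrm{Dep}(v,u)$, giving the dependency sets;
- Run, giving the table of a computation of $P$.

The Cook–Levin construction yields a formula $\rho(n)$ in these relations and $\le$, Add, Mul, with all quantifiers bounded by $n$. It has two properties. First, EA proves that if $\rho(n)$ holds, then the record describes a DQBF $\Phi$ and a computation of $P$ accepting some $(\Phi,\pi)$. Second, from an accepted pair we can compute in polynomial time a number $N$, in unary, and a record describing $\Phi$ that satisfies $\rho(N)$.

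The input predicates are those of the record and one more, $M(v,a)$. It is meant to give the value of variable $v$ under the universal assignment coded by $a$. Define $\mathrm{Bit}(i,a)$ by translating the bounded formula "there are $p,q,h\le a$ with $p=2^i$, $q$ odd, $h<p$ and $a=pq+h$". Define $\mathrm{Agree}(i,a,b)$ as $\mathrm{Bit}(i,a)\leftrightarrow\mathrm{Bit}(i,b)$.

Let $\theta$, with free variables $a,b$, be the translation of the conjunction of $\rho(c)$ and
$$\forall i\le c\;\Bigl(\mathrm{Cl}(i)\to\exists v\le c\;\bigl((\mathrm{Pos}(i,v)\wedge M(v,a))\vee(\mathrm{Neg}(i,v)\wedge\neg M(v,a))\bigr)\Bigr),\tag{8}$$
$$\forall v\le c\;\bigl(\mathrm{Un}(v)\to(M(v,a)\leftrightarrow\mathrm{Bit}(v,a))\bigr),\tag{9}$$
$$\forall v\le c\;\Bigl(\mathrm{Ex}(v)\wedge\forall u\le c\,\bigl(\mathrm{Dep}(v,u)\to\mathrm{Agree}(u,a,b)\bigr)\to(M(v,a)\leftrightarrow M(v,b))\Bigr).\tag{10}$$

**Lemma 11.** *IE derives $\bot$ from $\theta$.*

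*Proof.* Otherwise take the model given by Lemma 10. In it, $\rho(c)$ provides a DQBF $\Phi$ with a $P$-refutation. For an existential variable $v$ and an assignment $\beta$ to $D_v$, let $a_\beta<2^{c+1}$ have the bits $\beta$ on $D_v$ and zeros elsewhere. Put $f_v(\beta)=M(v,a_\beta)$. These tables are bounded sets, so they are coded by a number.

By (9) and (10), $M(v,a)$ is the value of $v$ under the universal assignment $a$ and the functions $f$. By (8), $f$ is a model of $\Phi$. This contradicts the soundness of $P$, which holds in every model of EA. ∎

**Lemma 12.** *Fix finitely many Id-free definitions of IE, including all those on which they or $\theta$ depend. Given a pair $(\Phi,\pi)$ accepted by $P$, we can compute in polynomial time a number $N$ and an FO-DRAT$_0$ derivation from $\mathrm{fo}(\Phi)$ of the clauses of these definitions and of $\theta[\underline N/c]$.*

*Proof.* Compute $N$ and a record, numbering each universal variable $u_j$ by $j$. Using Lemma 7, first add the definitions that involve no input predicate. These include Bit and Agree. Then define the relations of the record by listing their values on numerals up to $N$.

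Next we define $M$. For each existential $x$ and $0\le j\le m$ we introduce a predicate $x_j(a,\vec u)$, where $\vec u$ lists the variables of $D_x$ with index above $j$. Put $x_0(a,\vec u)\leftrightarrow x(\vec u)$. If $u_j\notin D_x$, put $x_j(a,\vec u)\leftrightarrow x_{j-1}(a,\vec u)$. Otherwise put
$$x_j(a,\vec u)\leftrightarrow\bigl(\mathrm{Bit}(\underline j,a)\wedge x_{j-1}(a,\mathsf{tt},\vec u)\bigr)\vee\bigl(\neg\mathrm{Bit}(\underline j,a)\wedge x_{j-1}(a,\mathsf{ff},\vec u)\bigr).$$
Define $M(\underline v,a)\leftrightarrow x_m(a)$ when $v$ is the number of $x$, and $M(\underline j,a)\leftrightarrow\mathrm{Bit}(\underline j,a)$ for $1\le j\le m$. Now add the remaining definitions.

For a clause $C$ of the matrix, let $C_j$ be obtained by replacing each existential $x$ by $x_j(a,\vec u)$. Replace each $u_i$ by $\mathrm{Bit}(\underline i,a)$ if $i\le j$, and by $B(u_i)$ otherwise. We derive $C_0$ from $\mathrm{fo}(\Phi)$.

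Given $C_{j-1}$, its instance $u_j:=\mathsf{tt}$, the unit $B(\mathsf{tt})$ and the definitions yield $\neg\mathrm{Bit}(\underline j,a)\vee C_j$. The instance $u_j:=\mathsf{ff}$ similarly yields $\mathrm{Bit}(\underline j,a)\vee C_j$. Resolving gives $C_j$. From $C_m$ we obtain $C$ with every variable $v$ replaced by $M(\underline v,a)$.

The same case distinction on $\mathrm{Bit}(\underline j,a)$ derives, for $j=0,\dots,m$ in turn, the two clauses of
$$\bigwedge_{i\le j,\;u_i\in D_x}\mathrm{Agree}(\underline i,a,b)\;\to\;\bigl(x_j(a,\vec u)\leftrightarrow x_j(b,\vec u)\bigr).$$
For $j=m$ this gives the dependency condition for $M$.

It remains to assemble $\theta[\underline N/c]$. Instantiate the definitions of its All predicates at numerals up to $N$, leaving the atoms of $M$, Bit and Agree unexpanded. Since $\theta$ is fixed, these instances define a propositional circuit of polynomial size.

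The other inputs to this circuit are ground atoms of the record and of $\le$, Add and Prod. Their values follow from the definitions in polynomially many steps, because recursive calls stay below $N+1$ and decrease the last argument. Evaluating the circuit on these values proves $\rho(\underline N)$. It also reduces (8), (9) and (10) to conjunctions of the clauses and equivalences derived above. Resolution through the gates now derives the clauses of $\theta[\underline N/c]$. ∎

**Theorem 13.** *For every elementary proof system $P$ there is an $r$ such that FO-DRAT$_r$ p-simulates $P$.*

*Proof.* Fix a derivation $\Delta$ given by Lemma 11. It depends only on $P$. Given $(\Phi,\pi)$, apply Lemma 12 to the Id-free definitions needed by $\Delta$ and (1), and finish with Lemma 9. ∎

**Corollary 14.** *FO-DRAT p-simulates IndExtQURes, DQRAT+$\mathcal D^{\forall\mathrm{pure}}$, QRAT, G, and every finite iterate of implicit Extended Frege.*

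*Proof.* Combine Theorem 13 with Lemma 2. IndExtQURes p-simulates QRAT [4] and DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ [5]. ∎

Theorem 13 and Lemma 5 together give an exact characterisation.

**Corollary 15.** *A proof system is p-simulated by some elementary system if and only if it is p-simulated by FO-DRAT$_r$ for some $r$.*

## 6 Separations

We use the NEXPTIME-hardness of DQBF [18] in the following form. There is a polynomial-time map $(e,1^n)\mapsto\Phi_{e,n}$ such that $\Phi_{e,n}$ is true if and only if the nondeterministic machine $e$ accepts the input $(e,1^n)$ within $2^{n^2}$ steps.

In the standard reduction, universal variables hold several binary addresses in a computation table, and Skolem functions give the contents at those addresses. The matrix says that equal addresses have equal contents and that the local conditions for an accepting computation hold. A model is thus a computation table, and EA proves that if $\Phi_{e,n}$ has a model then $e$ accepts $(e,1^n)$.

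**Theorem 16.** *For every elementary proof system $P$ there are false DQBFs $\Gamma_n$, constructible in time polynomial in $n$, and a constant $r$ such that:*

1. *for all large $n$, every $P$-refutation of $\Gamma_n$ has size greater than $2^n$;*
2. *FO-DRAT$_r$ refutations of $\Gamma_n$ can be constructed in time polynomial in $n$.*

*Proof.* Let $d$ be the machine that, on input $(e,1^n)$, guesses a string $\pi$ of length at most $2^n$ and accepts if $P$ accepts $(\Phi_{e,n},\pi)$. Put $\Gamma_n=\Phi_{d,n}$.

If $\Gamma_n$ has a model, then $d$ accepts $(d,1^n)$. So $\Gamma_n$ has a $P$-refutation, and therefore has no model. Hence every $\Gamma_n$ is false. Since $P$ is elementary, this argument takes place in EA, with $n$ as a free variable.

On input $(d,1^n)$ the machine runs in time $2^{O(n)}$, which is below $2^{n^2}$ for large $n$. A $P$-refutation of size at most $2^n$ would then make $\Gamma_n$ true. This proves the lower bound.

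Let $P'$ accept exactly the pairs $(\Gamma_n,1^n)$. It runs in polynomial time, and we have just shown that it is elementary. Theorem 13 applied to $P'$ gives the upper bound. ∎

**Corollary 17.** *There are false DQBFs of size $n^{O(1)}$ that have polynomial-size FO-DRAT refutations and require size $2^{\Omega(n)}$ in IndExtQURes, DQRAT and DQRAT+$\mathcal D^{\forall\mathrm{pure}}$. None of these systems p-simulates FO-DRAT.*

*Proof.* Apply Theorem 16 to IndExtQURes, which is elementary by Lemma 2 and p-simulates the other two systems [4, 5]. ∎

The same theorem, applied to the fragments in Lemma 5, shows where the extra strength comes from.

**Corollary 18.** *For every $r$ there is an $r'$ such that FO-DRAT$_{r'}$ is exponentially stronger than FO-DRAT$_r$ on DQBF. FO-DRAT is also exponentially stronger than its fragment whose only function symbols are constants.*

The case $r=0$ marks a difference from propositional logic. There, blocked clauses and resolution p-simulate extended resolution, and hence all of DRAT. In first-order logic RAT is provably stronger, even on the function-free inputs that come from DQBF.

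## 7 Conclusion

We have shown that the three rules of DRAT, applied to first-order clauses, p-simulate every elementary refutation system and are exponentially stronger than each of them on DQBF. A new dependency scheme or preprocessing rule therefore needs no change to the checker, provided that its soundness proof can be carried out in EA. Some condition of this kind is unavoidable. The lower bound in Theorem 16 uses only soundness, so FO-DRAT has exponentially hard formulas too.

Our separating formulas are self-referential DQBFs, and we do not prove a separation on QBF or SAT. It would be interesting to find a combinatorial separating family. The general simulation also passes through a computation table and has a large polynomial overhead. Efficient direct translations from solver traces would be the next step towards using the format in practice.
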